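\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\def\R{\mathbb{R}}
\def\K{\mathcal{K}}
\def\M{\mathcal{M}}
\def\e{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}\\}

\begin{document}

\title{Sharp asymptotics of convex graphs with fixed boundary moving by small powers of the Gauss curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A convex graph with fixed planar boundary flattens when it moves by the power $\alpha$ of its Gauss curvature. Its limiting shape was found by Oliker for $\alpha=1$ and by Li and Wang for $\alpha>1/n$. We settle the remaining range $0<\alpha\le 1/n$, on every bounded convex domain. For the Monge--Amp\`ere flow, which includes the affine normal flow, the relative error is bounded by the power $(n+2)\alpha$ of the relative height. This exponent is optimal on every domain, and the constant depends neither on the domain nor on the initial datum.
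\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded convex open set, and let $\K$ be the set of continuous concave functions on $\overline\Omega$ which vanish on $\partial\Omega$. Given $\alpha>0$, $\beta\in\R$ and $w_0\in\K\setminus\{0\}$, we study the viscosity solution of
\begin{equation}\label{eq:flow}
w_t=-(1+|\nabla w|^2)^{-\beta}\,[\det(-D^2w)]^\alpha,\qquad w(t)\in\K,\qquad w(0)=w_0 .
\end{equation}
When $2\beta=(n+2)\alpha-1$, the graph of $w$ moves with normal speed $K^\alpha$, where $K$ is its Gauss curvature. The case $\beta=0$ is the Monge--Amp\`ere flow. The two coincide for $\alpha=1/(n+2)$, which gives the affine normal flow.

We want to find the shape of $w(t)$ as it tends to zero. On smooth strictly convex domains, this was done by Oliker~\cite{Ol} for $\alpha=1$ and by Li and Wang~\cite{LW} for $\alpha>1/n$. They trap $w$ between two separable solutions, which works because all such solutions are asymptotically equivalent when $\alpha>1/n$. This is no longer true when $\alpha\le1/n$. Li and Wang state the case $\alpha=1/n$ as an open problem. For $\alpha<1/n$, they observe that solutions vanish in finite time and that uniqueness of the candidate profile was unknown~\cite[Section~3]{LW}. For closed hypersurfaces, the corresponding question is answered for $\alpha\ge 1/(n+2)$ in~\cite{AGN,BCD}.

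From now on $0<\alpha\le1/n$, and
\[
m=n\alpha\le 1,\qquad p=1/\alpha\ge n,\qquad \gamma=(n+2)\alpha\le2 .
\]
We use the following facts on Aleksandrov solutions of the stationary problem.
\begin{itemize}
\item[(P1)] If $m<1$, exactly one $W\in\K\setminus\{0\}$ solves $\det(-D^2W)=W^p$. Existence is due to Tso~\cite{Tso90} and Le~\cite{Le}, and uniqueness to Zhou~\cite[Theorem~1.1]{Zh}.
\item[(P2)] If $m=1$, there is exactly one $\lambda>0$ for which $\det(-D^2W)=(\lambda W)^n$ has a solution in $\K\setminus\{0\}$. This solution is unique once we impose $\max W=1$, and $\lambda^n|\Omega|^2$ lies between two positive dimensional constants (Lions~\cite{Li}, Le~\cite{Le}).
\end{itemize}
In both cases $W$ is smooth in $\Omega$ and $D^2W<0$. The separable solutions for $\beta=0$ are the functions $A(t)W$ with
\begin{equation}\label{eq:A}
A(t)=[(1-m)(T-t)]_+^{1/(1-m)}\ \text{ if }m<1,\qquad A(t)=ae^{-\lambda t}\ \text{ if }m=1,
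\end{equation}
where $T,a>0$.

\begin{thm}\label{thm:MA}
Let $\beta=0$. There is a constant $C=C(n,\alpha)$ such that, for every $\Omega$ and every $w_0\in\K\setminus\{0\}$, some function $A$ of the form~\eqref{eq:A} satisfies
\begin{equation}\label{eq:main}
\sup_\Omega\left|\frac{w(t)}{A(t)W}-1\right|\le C\left(\frac{A(t)}{A(0)}\right)^{\gamma}\quad\text{whenever }0<A(t)\le \frac{A(0)}2 .
\end{equation}
The exponent is optimal: on every $\Omega$ there is a Lipschitz $w_0$ for which
$\liminf A(t)^{-\gamma}\|w(t)/A(t)-W\|_\infty>0$ as $A(t)\downarrow0$.
\end{thm}

The rate is thus $(1-t/T)^{(n+2)\alpha/(1-n\alpha)}$ for $\alpha<1/n$, and $e^{-(1+2/n)\lambda t}$ for $\alpha=1/n$. The next result covers the flow by $K^\alpha$.

\begin{thm}\label{thm:GC}
Let $\beta\in\R$ and let $w_0\in\K\setminus\{0\}$ be Lipschitz. There is a function $A$ of the form~\eqref{eq:A} such that, for every $\gamma'<\gamma$,
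\[
\sup_\Omega\left|\frac{w(t)}{A(t)W}-1\right|=O\big(A(t)^{\gamma'}\big)\quad\text{as }A(t)\downarrow0 .
\]
\end{thm}

For $\beta\ne0$ we claim neither the endpoint $\gamma'=\gamma$ nor optimality.

The closest analogue of Theorem~\ref{thm:MA} concerns the fast diffusion equation, whose extinction profiles were studied by Berryman and Holland~\cite{BH}. Bonforte and Figalli~\cite{BF} obtained sharp rates on smooth domains under a nondegeneracy assumption, and Akagi~\cite{Ak} derived them from a gradient inequality with asymptotically optimal constant. We also use an inequality of this type. Here no nondegeneracy assumption is needed and the rate is explicit, because the second variation is controlled by a dimensional Brascamp--Lieb inequality of Nguyen~\cite{Ng}.

The other difficulty is that the equation degenerates at $\partial\Omega$, which may have corners and flat faces. We combine a barrier, acting near the boundary in a time independent of the datum, with estimates on a fixed compact set. The initial value of the energy is then removed by a Riccati inequality. Champagnat and Villemonais~\cite{CV} use these two techniques to prove uniform convergence for linear killed semigroups.

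Section~\ref{sec:gen} states a stronger form of~\eqref{eq:main}, whose proof occupies Section~\ref{sec:proofs}. We deduce Theorem~\ref{thm:GC} in Section~\ref{sec:GC}, and the optimality in Theorem~\ref{thm:MA} in Section~\ref{sec:sharp}.

\section{A uniform estimate for the Monge--Amp\`ere flow}\label{sec:gen}

\subsection{Definitions and notation}

Let $d(x)$ be the distance from $x$ to $\partial\Omega$. By concavity, every $z\in\K$ satisfies $z\ge(\max z)\,d/\operatorname{diam}\Omega$, and $z$ is $L$-Lipschitz if $z\le Ld$. We write $\M(z)$ for the Monge--Amp\`ere measure of $-z$. We refer to~\cite{Fi} for its weak continuity, the comparison principle, and the solvability, stability and interior regularity of the Dirichlet problem.

For a symmetric matrix $B$, set $F(B)=(\det B)^\alpha$ if $B\ge0$, and $F(B)=0$ otherwise. The function $F$ is continuous and nondecreasing. Since $\alpha\le1/n$, it is concave on $\{B\ge0\}$. We read~\eqref{eq:flow} as
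\[
w_t+(1+|\nabla w|^2)^{-\beta}F(-D^2w)=0
\]
in the viscosity sense, which includes classical solutions. The comparison principle~\cite[Theorem~8.2]{CIL} applies.

\begin{prop}\label{prop:wp}
For $w_0\in\K$, this equation has a unique continuous solution with initial value $w_0$ and zero boundary values. It is nonincreasing in $t$, and $w(t)\in\K$ for all $t$.
\end{prop}

Except in Proposition~\ref{prop:wp} and Section~\ref{sec:GC}, we take $\beta=0$ and write $w(t)=S_tw_0$. Then
\begin{equation}\label{eq:scal}
S_t(\kappa z)=\kappa S_{\kappa^{m-1}t}z,\qquad\kappa>0 .
\end{equation}
An affine change of $x$ only multiplies time by a constant, and leaves~\eqref{eq:main} unchanged. By John's lemma and (P2), we may therefore assume that
\[
B_{1/R}\subset\Omega\subset B_R\ \text{ with }R=R(n),\qquad\text{and }\lambda=1\text{ if }m=1 .
\]
In all cases we then have $\det(-D^2W)=W^p$ and $A'=-A^m$. The letters $c,C$ denote positive constants depending only on $n$, $\alpha$ and the indicated parameters.

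The next result turns a bound in supremum norm into a bound in relative error.

\begin{prop}\label{prop:bar}
Let $\theta>0$ and $\e\in(0,1)$. If $z,\tilde z\in\K$ and $z\le\tilde z+\e$, then
\[
S_tz\le S_{(1-\e)^{1-m}t}\,\tilde z+C(\theta)\,\e\, d\qquad\text{for all }t\ge\theta .
\]
\end{prop}

\subsection{Convergence of rescaled solutions}

Define the \emph{amplitude} of $z\in\K$ by
\[
a(z)=\begin{cases}[(1-m)\inf\{t:S_tz=0\}]^{1/(1-m)}&\text{if }m<1,\\[2pt]
\lim_{t\to\infty}\sup_\Omega e^tS_tz/W&\text{if }m=1.\end{cases}
\]
Comparison with separable solutions shows that the limit is monotone and that
\begin{equation}\label{eq:amp}
\inf_\Omega z/W\le a(z)\le\sup_\Omega z/W .
\end{equation}
By part (i) below, $0<a(w_0)<\infty$. Hence $A(t):=a(S_tw_0)$ has the form~\eqref{eq:A}. The \emph{rescaled solution} is
\[
v(\tau)=S_tw_0/A(t),\qquad\tau=\log\big(A(0)/A(t)\big)\in[0,\infty).
\]
It solves $v_\tau=v-F(-D^2v)$. By~\eqref{eq:scal}, $a(v(\tau))=1$, and $v(\tau+\cdot)$ is the rescaled solution issued from $v(\tau)$. The profile $W$ is itself a rescaled solution.

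\begin{prop}\label{prop:apriori}
\begin{itemize}
\item[(i)] We have $cd\le W\le Cd$, and $c\max z\le a(z)\le C\max z$ for $z\in\K$.
\item[(ii)] Every rescaled solution satisfies $v\ge cd$. For each $\tau_0>0$, it is Lipschitz on $\Omega\times[\tau_0,\infty)$, and $v+|v_\tau|\le C(\tau_0)d$ there.
\item[(iii)] For two rescaled solutions $v,\tilde v$ and $\tau\ge1$,
\[
|v(\tau+1)-\tilde v(\tau+1)|\le C\|v(\tau)-\tilde v(\tau)\|_\infty\,W .
\]
\end{itemize}
\end{prop}

We measure the distance from $z$ to the multiples of $W$ by
\[
H(z)=\min\left\{1,\ \log\frac{\sup_\Omega z/W}{\inf_\Omega z/W}\right\}.
\]
The following theorem implies~\eqref{eq:main}.

\begin{thm}\label{thm:gen}
For all $w_0\in\K\setminus\{0\}$ and $\tau\ge\log2$,
\[
\sup_\Omega|v(\tau)/W-1|\le C\,H(w_0)\,e^{-\gamma\tau}.
\]
\end{thm}

\section{Proofs of the results of Section~\ref{sec:gen}}\label{sec:proofs}

The three propositions are proved first. Theorem~\ref{thm:gen} is then deduced from two lemmas on the energy, which are proved in the last two subsections.

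\subsection{Proof of Proposition~\ref{prop:wp}}

The function $w_0$ is a supersolution and $0$ is a subsolution. If $\varphi\le w_0$ is smooth on $\overline\Omega$, then $\varphi-Nt$ is a subsolution for large $N$. Perron's method and comparison give a unique continuous solution, with $0\le w\le w_0$. Comparing $w$ with its time translates shows that it is nonincreasing.

As in~\cite{ALL}, let $\hat w(t)$ be the concave envelope of $w(t)$. It is continuous, nonincreasing in $t$, and at most $w_0$. Let a smooth $\varphi$ touch $\hat w$ from above at $(x,t)$. If $\hat w=w$ at this point, then $\varphi$ also touches $w$. Otherwise $\hat w(t)$ is affine on an open segment through $x$, so that $F(-D^2\varphi)=0$, while $\varphi_t\le0$. Thus $\hat w$ is a subsolution, and comparison gives $\hat w=w$.

\subsection{Proof of Proposition~\ref{prop:bar}}

Fix a supporting half-space of $\Omega$. After a rotation it is $\{x_n>-\delta\}$, with $\delta\le R$. Write $x=(x',x_n)$. For $\eta\in(0,1)$ and $0\le t\le\theta$, set
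\[
s=x_n+\delta+\eta,\qquad q=R^2+1-|x'|^2,\qquad r=t/\theta,\qquad\Psi=e^{\psi(t)}s^rq^{1-r},
\]
where $\psi\ge0$ is to be chosen. With $\nu=e_n/s-\nabla q/q$, and $P$ the projection on the $x'$ variables,
\[
-D^2\Psi=(1-r)\,\Psi\,\big[r\,\nu\otimes\nu+2P/q\big].
\]
So $\Psi$ is concave in $x$, and $\det(-D^2\Psi)\ge c\,r(1-r)^ns^{-2}\Psi^n$. Since $\Psi\le Ce^\psi$ and $m\le1$, we obtain
\[
\frac{\Psi_t+F(-D^2\Psi)}{\Psi}\ge\psi'-\frac1\theta\log\frac qs+\kappa s^{-2\alpha},\qquad\kappa:=c\,r(1-r)e^{-\psi}.
\]
Apply the inequality $(2\alpha\theta)^{-1}\log Z\le Z+C(\theta)$ with $Z=\kappa s^{-2\alpha}$. It shows that the right-hand side is nonnegative if
\[
\psi'=C(\theta)\big(1+\psi+|\log(r(1-r))|\big),\qquad\psi(0)=0 .
\]
This linear equation has an integrable source, so $\psi(\theta)\le C(\theta)$. Thus $\Psi$ is a classical supersolution for $0<t<\theta$, with $\Psi(0)\ge1$ and $\Psi(\theta)\le C(\theta)s$. For $t>\theta$ we use the stationary supersolution $\Psi(t)=\Psi(\theta)$.

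Let $u(t)=S_t(\tilde z/(1-\e))$. Suppose that $\varphi$ touches $(1-\e)u+\e\Psi$ from below at a time $t\ne\theta$. Then $(\varphi-\e\Psi)/(1-\e)$ touches $u$ from below. Its Hessian is nonpositive, since $u(t)$ is concave. The concavity of $F$ on $\{B\ge 0\}$ now gives $\varphi_t+F(-D^2\varphi)\ge0$.

Comparison on $[0,\theta]$, and then on $[\theta,t]$, yields $S_tz\le(1-\e)u(t)+C(\theta)\e s$. We conclude by using~\eqref{eq:scal}, letting $\eta\to0$ and minimizing over the supporting half-spaces.

\subsection{Proof of Proposition~\ref{prop:apriori}}

\step{Step 1: Proof of (i).}
Let $M=\max z>0$. On $B_{1/R}$, compare $S_tz$ with the subsolution $cM(R^{-2}-|x|^2)-(2cM)^mt$. This gives $c_1\in(0,1)$ such that
\begin{equation}\label{eq:low}
\max S_tz\ge c_1M\qquad\text{for }t\le c_1M^{1-m}.
\end{equation}
Proposition~\ref{prop:bar} with $\tilde z=0$, together with~\eqref{eq:scal}, gives
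\begin{equation}\label{eq:up}
S_tz\le C(\theta)Md\qquad\text{for }t\ge\theta M^{1-m}.
\end{equation}

If $m<1$, then $S_tW$ vanishes at time $1/(1-m)$, so $\max W\le C$ by~\eqref{eq:low}. The elliptic comparison principle gives $W\le(\max W)^{p/n}R^2/2$, so $\max W\ge c$. If $m=1$, then $\max W=1$. In both cases $W\ge cd$, and~\eqref{eq:up} with $z=W$ and $t=1/2$ gives $W\le Cd$.

By~\eqref{eq:amp} we now have $a(z)\ge cM$, and $a(S_tz)\le CM$ at $t=M^{1-m}$. The second bound and the definition of $a$ imply $a(z)\le CM$.

\step{Step 2: A bound on the speed.}
We show that, if $w_0\le Ld$, then $w$ is locally Lipschitz in $t>0$ and
\begin{equation}\label{eq:speed}
|w_t|\le(t+3L^2)/(mt).
\end{equation}
This plays the role of Tso's speed estimate~\cite{Tso85}. For $\e\in(0,1)$, let $k=(1+\e)^m$ and
\[
w^\e(x,t)=\max_{y\in\overline\Omega}\Big[w(y,t)-\frac{|x-y|^2}{2\e}\Big].
\]
Then $w\le w^\e\le w+\e L^2/2$, and every maximizer satisfies $|x-y|\le2\e L$.

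Let $\varphi$ touch $w^\e$ from above at $(x_0,t_0)$, where $d(x_0)>2\e L$, and let $B=-D^2\varphi(x_0,t_0)$. We claim that, at this point,
\begin{equation}\label{eq:fast}
\varphi_t+kF(B)\le\e .
\end{equation}
If $B$ is not positive definite, this holds because $\varphi_t\le0$. Otherwise, let $y_0\in\Omega$ be a maximizer and put $x(y)=x_0+(\mathrm{Id}+\e B)(y-y_0)$. The function $\varphi(x(y),t)+|x(y)-y|^2/(2\e)$ touches $w$ from above at $(y_0,t_0)$, with Hessian $-(B+\e B^2+\e^2B^3)$. By Minkowski's determinant inequality,
\[
-\varphi_t\ge F(B)\det(\mathrm{Id}+\e B)^\alpha\ge F(B)\big(1+\e F(B)^{1/m}\big)^m .
\]
The last term is at least $kF(B)$ if $F(B)\ge1$. If $F(B)<1$, it is at least $F(B)\ge kF(B)-\e$. This proves~\eqref{eq:fast}.

Hence $w^\e(x,t/k)-\e t-3\e L^2$ is a subsolution in $\{d>2\e L\}$. It lies below $w$ at $t=0$, and it is nonpositive where $d\le2\e L$. By comparison, $w(t/k)-w(t)\le\e(t+3L^2)$. Letting $\e\to0$ gives~\eqref{eq:speed}.

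\step{Step 3: Proof of (ii) and (iii).}
The bound $v\ge cd$ follows from (i). Since the flow can be restarted from any $v(\tau)$, the rest of (ii) reduces to the following claim: if $a(w_0)=1$ and $t_0>0$, then $w+|w_t|\le C(t_0)d$ for $t\ge3t_0$.

By~\eqref{eq:up}, $w\le C(t_0)d$ for $t\ge t_0$. By Step~2, $|w_t|\le N=C(t_0)$ for $t\ge2t_0$. Let $\theta=\min(t_0,1/(2N))$ and $t\ge2t_0$. For small $h>0$, apply Proposition~\ref{prop:bar} with $z=w(t)$, $\tilde z=w(t+h)$ and $\e=Nh$. Since $(1-\e)^{1-m}\theta\ge\theta-h/2$, it gives
\[
w(t+\theta)\le w(t+\theta+h/2)+C(t_0)\,h\,d,
\]
and the claim follows.

For (iii), part (ii) allows us to assume that $\e=\|v(\tau)-\tilde v(\tau)\|_\infty<1$. Apply Proposition~\ref{prop:bar} to $v(\tau)$ and $\tilde v(\tau)$, in both orders, at the time when their common amplitude has fallen from $1$ to $1/e$. By (ii), the time change by the factor $(1-\e)^{1-m}$ costs at most $C\e d$. This proves (iii).

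\subsection{Proof of Theorem~\ref{thm:gen}}

For a Lipschitz $z\in\K$ and a continuous weight $\omega$ on $\R^n$, set
\[
h_z(y)=\max_{x\in\overline\Omega}\,[z(x)+x\cdot y],\qquad E_\omega(z)=\int_{\R^n}\omega\,(h_z-h_0)\,dy .
\]
The integrand vanishes for $|y|>\operatorname{Lip}z$. Hence $E_\omega$ is Lipschitz for the supremum norm on sets of uniformly Lipschitz functions. For $\omega=1$, it is the Monge--Amp\`ere energy $E$ written in Legendre variables (compare~\cite{BB,Zh}). As in~\cite{Tso90}, we consider
\[
J(z)=E(z)-\frac1{p+1}\int_\Omega z^{p+1}.
\]
The first lemma justifies differentiating these functionals along the flow.

\begin{lem}\label{lem:en}
\begin{itemize}
\item[(i)] Let $z,z'\in\K$ be Lipschitz, with $\M(z)=\mu\,dx$. If $\omega\ge0$, then
\begin{equation}\label{eq:cvx}
E_\omega(z')-E_\omega(z)\ge\int\omega(-\nabla z)(z'-z)\mu .
\end{equation}
If $\omega$ is positively homogeneous of degree $j$, then
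\[
(n+1+j)E_\omega(z)=\int\omega(-\nabla z)z\mu .
\]
\item[(ii)] Let $v$ be a rescaled solution and $f=1-v_\tau/v\ge0$. For almost every $\tau>0$,
\[
\M(v)=(fv)^p\,dx\qquad\text{and}\qquad\frac{d}{d\tau}E_\omega(v)=\int\omega(-\nabla v)\,v_\tau\,(fv)^p .
\]
\end{itemize}
\end{lem}

The second lemma is the gradient inequality which fixes the exponent.

\begin{lem}\label{lem:PL}
Let $z\in\K$ satisfy $\M(z)=\mu\,dx$, with $|\mu/W^p-1|\le\e\le c$. Then
\[
J(z)-J(W)\le\frac{1+C\e}{2\gamma}\int(\mu-z^p)(\mu^\alpha-z).
\]
\end{lem}

We write $\xi=v-W$, $\|\xi\|^2=\int W^{p-1}\xi^2$ and $X(\tau)=J(v(\tau))-J(W)$. By Lemma~\ref{lem:en},
\begin{equation}\label{eq:I}
-X'=I:=\int v^{p+1}(f^p-1)(f-1)\ge\int v^{p+1}(f-1)^2\ge c\|v_\tau\|^2 .
\end{equation}
For $\tau\ge1$ we have $f\le C$ and $|X|\le C\|\xi\|_\infty\le C$. In particular $\int_1^\infty I\le C$. Below, ``uniformly'' means uniformly in $\Omega$ and $w_0$.

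\step{Step 1: $\|\xi(\tau)\|_\infty\to0$ uniformly.}
Take normalized domains $\Omega_j$, profiles $W_j$, and values $z_j=v_j(\tau_j)$ of rescaled solutions, at times $\tau_j\ge1$ where Lemma~\ref{lem:en}(ii) holds. We claim that $\|z_j-W_j\|_\infty\to0$ if $I_j(\tau_j)\to0$.

Along a subsequence, $\Omega_j$ converges to a convex domain. The functions $z_j$ and $W_j$, extended by zero, converge uniformly to nonzero limits $z_\infty$ and $W_\infty$. Since $\M(z_j)-z_j^p\to0$ locally in $L^1$, both limits solve $\M(z)=z^p$ with zero boundary values. If $m<1$, they coincide by (P1). If $m=1$, then $z_\infty=\kappa W_\infty$ by (P2). In that case Proposition~\ref{prop:bar} gives $S_1z_j=(\kappa/e+o(1))W_j$. As $a(S_1z_j)=1/e$, \eqref{eq:amp} forces $\kappa=1$. The claim follows.

For every $\delta>0$, there are times where $I\le\delta$ both before $1+C/\delta$ and arbitrarily late. By the claim and the monotonicity of $X$, we get $X(\tau)=\int_\tau^\infty I$, and $X(\tau)\to0$ uniformly. For $\tau\ge C(\delta)$, the interval $[\tau,\tau+\delta]$ therefore contains a time where $I\le\delta$. Since $|v_\tau|\le C$, the claim completes the step.

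\step{Step 2: From the interior to the boundary.}
For integers $k\ge3$, let $\rho_k$ and $\sigma_k$ be the essential suprema of $|\xi|/W$ and $|v_\tau|/W$ on $\Omega\times(k,k+1)$. Let $N_k=\sup_{\tau\ge k-1}\|\xi(\tau)\|$.

Fix $\eta>0$. On $\{d\ge\eta/4\}$, interior regularity bounds the $C^4$ norm of $W$ and the matrix $(D^2W)^{-1}$ by $C(\eta)$. So $\xi$ solves $\xi_\tau=\Phi(D^2\xi,\xi,x)$, where $\Phi$ is degenerate elliptic, vanishes at $(0,0,x)$, and is smooth and uniformly elliptic near these points.

For such equations we use Wang's theorem~\cite[Theorem~1.1]{Wa}, the parabolic version of Savin's~\cite{Sa}. It states that a viscosity solution with sufficiently small supremum norm has bounded interior $C^{2,1/2}$ norm, and interior $C^2$ norm as small as we wish. By Step~1 it applies for $\tau\ge C(\eta)$. Then $\xi_\tau=a^{ij}\xi_{ij}+\xi$ on $\{d\ge\eta/2\}$, with uniformly elliptic H\"older coefficients. The local maximum principle and the Schauder estimates~\cite{Lb} give
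\[
|\xi|+|v_\tau|\le C(\eta)N_k\quad\text{on }\{d\ge\eta\}\times[k,k+1],\qquad k\ge C(\eta).
\]
On $\{d<\eta\}\times(k,k+1)$ we have $|\xi|\le C\eta\rho_k$ and $|v_\tau|\le C\eta\sigma_k$.

Now apply Proposition~\ref{prop:apriori}(iii), once with $\tilde v=W$ and once with $\tilde v=v(\cdot+h)$. Fixing $\eta$ small, we find $k_0=k_0(n,\alpha)\geq3$ such that, for $k\ge k_0$,
\begin{equation}\label{eq:rec}
\rho_{k+1}\le\tfrac12e^{-\gamma}\rho_k+CN_k,\qquad\sigma_{k+1}\le\tfrac12e^{-\gamma}\sigma_k+CN_k .
\end{equation}
In particular $\e_k:=\rho_k+\sigma_k\to0$ uniformly.

\step{Step 3: Decay of the energy.}
On $(k,k+1)$ we have $|(fv)^p/W^p-1|\le C\e_k$. After increasing $k_0$, Lemma~\ref{lem:PL} gives
\[
X'\le-2\gamma(1-C\e_k)X\le-\gamma X\qquad\text{a.e. on }(k,k+1),\quad k\ge k_0 .
\]
Since $\xi(\tau)=-\int_\tau^\infty v_\tau$, it follows from~\eqref{eq:I} that
\begin{equation}\label{eq:N}
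N_k\le C\sum_{j\ge k-1}X(j)^{1/2}.
\end{equation}
The inequality $X'\le-\gamma X$, together with~\eqref{eq:rec} and~\eqref{eq:N}, yields $\e_k\le Ce^{-\gamma k/2}$. Hence $\sum\e_k\le C$. The sharper differential inequality and the monotonicity of $X$ then give
\begin{equation}\label{eq:X}
X(\tau)\le Ce^{-2\gamma(\tau-\tau')}X(\tau')\qquad\text{for }0<\tau'\le\tau .
\end{equation}

\step{Step 4: Dependence on the initial datum.}
Let $H=H(w_0)$, which we may assume positive. We have
\begin{equation}\label{eq:early}
|\xi|\le CHW\qquad\text{for }\log2\le\tau\le k_0+1 .
\end{equation}
For small $H$, this follows from~\eqref{eq:amp} and comparison with two separable solutions. Otherwise it follows from Proposition~\ref{prop:apriori}(ii).

For almost every $\tau\in[1,2]$, \eqref{eq:cvx} and Taylor's formula give
\[
X\le\int\xi\,v^p(f^p-1)+C\|\xi\|^2\le CH\sqrt I+CH^2 .
\]
Thus $Y=X/H^2$ satisfies $Y'\le1-cY^2$ on $[1,2]$. Whatever the value of $Y(1)$, this implies $Y(2)\le C$. By~\eqref{eq:N} and~\eqref{eq:X}, $N_k\le CHe^{-\gamma k}$. The theorem now follows from~\eqref{eq:rec} and~\eqref{eq:early}.

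\subsection{Proof of Lemma~\ref{lem:en}}

\step{Step 1: Proof of (i).}
For almost every $y$, the maximum defining $h_z(y)$ is attained only at $x_z(y)=\nabla h_z(y)$. The measure $\M(z)$ is the restriction to $\Omega$ of the image of Lebesgue measure under $x_z$. As it is absolutely continuous, $y=-\nabla z(x_z(y))$ for almost every $y$ with $x_z(y)\in\Omega$.

We have $h_{z'}-h_z\ge(z'-z)\circ x_z$, and $z'-z$ vanishes on $\partial\Omega$. Integrating against $\omega$ gives~\eqref{eq:cvx}. If $\omega\ge0$ has degree $j$, then $E_\omega(\kappa z)=\kappa^{n+1+j}E_\omega(z)$. Taking $z'=\kappa z$ and letting $\kappa\to1$ from both sides gives the identity. For a signed weight, use its positive and negative parts.

\step{Step 2: Proof of (ii).}
Recall that the absolutely continuous part of a Monge--Amp\`ere measure has as its density the determinant of the pointwise Hessian~\cite[Section~4]{Mc}.

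Let $z=w(t)$ with $t>0$, and let $N$ bound $|w_t|$ near time $t$. If a smooth $\varphi$ touches $z$ from above, then $F(-D^2\varphi)\le N$ at the contact point. To see this, make the contact strict, test the equation with $\varphi(x)+(t'-t)^2/\delta$, and let $\delta\to0$.

If $h_z$ is twice differentiable at $y$ and $x_z(y)\in\Omega$, then for each $\delta>0$ a paraboloid with Hessian $-(D^2h_z(y)+\delta\,\mathrm{Id})^{-1}$ touches $z$ from above at $x_z(y)$. Hence $\det D^2h_z(y)\ge N^{-p}$. For every Borel set $Z\subset\Omega$ we get
\[
\M(z)(Z)\le N^p\int_{\{x_z\in Z\}}\det D^2h_z\le N^p|Z| .
\]
So $\M(z)=\det(-D^2z)\,dx$.

Since $w$ is concave in $x$ and locally Lipschitz in $t$, it has a parabolic second order expansion almost everywhere~\cite[Appendix~2]{Kr}. The equation holds at such points, which gives $\M(v)=(fv)^p\,dx$ for almost every $\tau$. Finally $E_\omega(v(\tau))$ is locally Lipschitz in $\tau$. Its derivative is obtained, for $\omega\ge0$ and hence for all $\omega$, by taking $z=v(\tau)$ and $z'=v(\tau\pm h)$ in~\eqref{eq:cvx} and letting $h\to0$.

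\subsection{Proof of Lemma~\ref{lem:PL}}

\step{Step 1: A weighted Poincar\'e inequality.}
Let $u\in\K$ be smooth in $\Omega$, with $B=-D^2u>0$. For $\varphi\in C_c^\infty(\Omega)$,
\begin{equation}\label{eq:BL}
(p+2)\min_{\kappa\in\R}\int u^{p+1}(\varphi-\kappa)^2\le\int u^{p+2}\,B^{-1}\nabla\varphi\cdot\nabla\varphi .
\end{equation}
This is a case of Nguyen's inequality~\cite{Ng}. We recall how it follows from Pr\'ekopa's theorem. Choose $\kappa$ with $\int u^{p+2}(\varphi-\kappa)=0$. For $\delta>0$, let
\[
\Theta(x,r)=u+r(\varphi-\kappa)-\tfrac12r^2\big(B^{-1}\nabla\varphi\cdot\nabla\varphi+\delta\big).
\]
Its Hessian in $(x,r)$ is negative definite at $r=0$, and also outside the support of $\varphi$. So $\Theta$ is concave for small $|r|$, and $r\mapsto\int_\Omega\Theta_+^{p+3}\,dx$ is log-concave. Its first derivative vanishes at $0$, hence its second derivative is nonpositive there. Letting $\delta\to0$ gives~\eqref{eq:BL}.

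\step{Step 2: Reduction to smooth functions.}
Approximate $\mu/W^p$ almost everywhere by smooth functions with values in $[1-\e,1+\e]$, and solve the corresponding Dirichlet problems. The solutions are smooth in $\Omega$, have negative definite Hessians, and converge uniformly to $z$. By comparison they lie between $(1-\e)W$ and $(1+\e)W$. Both sides of the desired inequality pass to the limit, so we may assume that $z$ itself has these properties.

Choose $\kappa=1+O(\e)$ so that $\zeta=z-\kappa W$ satisfies $\int W^p\zeta=0$. Since $p\ge n$,
\begin{equation}\label{eq:ray}
J(\kappa W)=\Big(\frac{\kappa^{n+1}}{n+1}-\frac{\kappa^{p+1}}{p+1}\Big)\int W^{p+1}\le J(W).
\end{equation}

\step{Step 3: The second variation.}
For $s\in[0,1]$, let $u=\kappa W+s\zeta$, $B=-D^2u$, $U=(\det B)B^{-1}$ and $j(s)=J(u)$. We have $u=(1+O(\e))W$. By concavity of $\det^{1/n}$, we also have $\det B\ge(1-C\e)u^p$.

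The function $\det B$ is a polynomial in $s$. It is integrable for each $s$ because $u$ is Lipschitz, so its coefficients are integrable. By~\eqref{eq:cvx},
\[
j'(s)=\int\zeta(\det B-u^p),\qquad j''(s)=-\int\zeta\,U^{ik}\zeta_{ik}-p\int u^{p-1}\zeta^2 .
\]
Put $g=\zeta/u$, which is bounded. Since $U$ is divergence free,
\[
-\zeta\,U^{ik}\zeta_{ik}=n\,u\,g^2\det B-g\operatorname{div}(u^2U\nabla g).
\]
Let $\chi_l=\chi(lu)$, where $\chi$ is smooth, vanishes near $0$ and equals $1$ on $[1,\infty)$. Then $\chi_l$ has compact support in $\Omega$, and
\[
-\int\chi_l^2g\operatorname{div}(u^2U\nabla g)=\int u^2U\nabla(\chi_lg)\cdot\nabla(\chi_lg)-\int u^2g^2U\nabla\chi_l\cdot\nabla\chi_l .
\]
The last integral is at most $C\int_{\{u<1/l\}}U\nabla u\cdot\nabla u$. This tends to zero as $l\to\infty$. Indeed, integrating by parts against $(u-\delta)_+$ and letting $\delta\to0$ gives
\[
\int U\nabla u\cdot\nabla u=n\int u\det B<\infty .
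\]
We apply~\eqref{eq:BL} to $\chi_lg$ and let $l\to\infty$. This yields
\[
-\int\zeta\,U^{ik}\zeta_{ik}\ge(1-C\e)\left[(n+p+2)\int u^{p-1}\zeta^2-(p+2)\frac{(\int u^p\zeta)^2}{\int u^{p+1}}\right].
\]
Moreover $|\int u^p\zeta|=|\int(u^p-W^p)\zeta|\le C\e\|\zeta\|$. Therefore
\[
j''(s)\ge(n+2-C\e)\|\zeta\|^2 .
\]

\step{Step 4: Conclusion.}
We have $j(1)-j(0)=j'(1)-\int_0^1sj''(s)\,ds$. With~\eqref{eq:ray} and Young's inequality, this gives
\begin{align*}
J(z)-J(W)&\le\int\zeta(\mu-z^p)-\frac{n+2-C\e}2\|\zeta\|^2\\
&\le\frac{1+C\e}{2(n+2)}\int W^{1-p}(\mu-z^p)^2 .
\end{align*}
By the mean value theorem, $\mu-z^p=p(1+O(\e))W^{p-1}(\mu^\alpha-z)$. Since $p/(n+2)=1/\gamma$, the lemma follows.

\section{Application to flows by powers of the Gauss curvature}\label{sec:GC}

Let $w$ now solve~\eqref{eq:flow} with arbitrary $\beta$, while $S_t$ still denotes the flow for $\beta=0$. The equation for $w$ is not affine invariant, so we no longer normalize $\Omega$. The estimates on $S_t$ remain valid, with constants which may depend on $\Omega$ and with $e^{\lambda t}$ in place of $e^t$ in the definition of $a$. The constant in Theorem~\ref{thm:gen} is unchanged. Other constants in this section may depend on $\Omega$, $\beta$ and $w_0$.

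\begin{proof}[Proof of Theorem~\ref{thm:GC}]
We compare $w$ with the Monge--Amp\`ere flow on successive time intervals.

\step{Step 1: The gradient factor tends to $1$.}
If $w(t_0)\le Ld$, then $w(t)$ is $L$-Lipschitz for $t\ge t_0$. With $b=(1+L^2)^{|\beta|}$, comparison gives
\begin{equation}\label{eq:sand}
S_{bs}w(t_0)\le w(t_0+s)\le S_{s/b}w(t_0),\qquad s\ge0 .
\end{equation}
First take $L=\operatorname{Lip}w_0$. We see that $M(t)=\max w(t)$ decreases continuously to $0$, which it first reaches at a time $T$. This time is finite if $m<1$ and infinite if $m=1$.

When $M(t)>0$ is small, choose $t_0<t$ with $M(t_0)=2M(t)/c_1$. By~\eqref{eq:low} and~\eqref{eq:sand}, $b(t-t_0)\ge c_1M(t_0)^{1-m}$. Then~\eqref{eq:up} gives $w(t)\le CM(t)d$. Consequently, \eqref{eq:sand} holds with $b=1+O(a(w(t_0))^2)$ as $t_0\uparrow T$.

\step{Step 2: Iteration.}
Fix $\gamma'\in(0,\gamma)$, a large number $\ell$, and then $t_0$ close to $T$. Given $t_k$, set
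\[
a_k=a(w(t_k)),\qquad H_k=H(w(t_k)),\qquad A_k(s)=a(S_sw(t_k)),
\]
and define $t_{k+1}$ by $A_k(t_{k+1}-t_k)=e^{-\ell}a_k$. For $s\le t_{k+1}-t_k$ we have $A_k(b^{\pm1}s)=A_k(s)(1+O(a_k^2))$, with a constant depending on $\ell$. Theorem~\ref{thm:gen} and~\eqref{eq:sand} thus give $C_1=C_1(n,\alpha)\ge1$ such that
\[
\sup_\Omega\left|\frac{w(t_{k+1})}{e^{-\ell}a_kW}-1\right|\le\delta_k:=C_1e^{-\gamma\ell}H_k+C(\ell)a_k^2 .
\]
For $\ell$ large and $a_0$ small, \eqref{eq:amp} and induction give $\delta_k\le1/2$ and
\[
H_{k+1}\le4\delta_k,\qquad|e^\ell a_{k+1}/a_k-1|\le\delta_k .
\]
In particular $a_{k+1}^2\le4e^{-2\ell}a_k^2$. We also require that $4C_1e^{-\gamma\ell}<e^{-\gamma'\ell}$. Since $\gamma\le2$, we obtain, for some $a_\infty>0$,
\[
H_k+a_k^2=O(e^{-\gamma'\ell k}),\qquad a_k=a_\infty e^{-\ell k}\big(1+O(e^{-\gamma'\ell k})\big).
\]

For $t\in[t_k,t_{k+1}]$, \eqref{eq:sand} and comparison with separable solutions now give
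\[
w(t)=A_k(t-t_k)\,W\,\big(1+O(e^{-\gamma'\ell k})\big).
\]
If $m<1$, then by~\eqref{eq:sand} the extinction time of $A_k$ is $(T-t_k)(1+O(a_k^2))$. If $m=1$, then $t_k=t_0+k\ell/\lambda$. In both cases $A_k(t-t_k)=A(t)(1+O(e^{-\gamma'\ell k}))$, where $A$ is given by~\eqref{eq:A} with this $T$, or with $a=a_\infty e^{\lambda t_0}$.

Finally, $A(t)$ is comparable to $e^{-\ell k}$ on $[t_k,t_{k+1}]$, which gives the stated rate. The function $A$ is determined by the asymptotics of $w$, so it does not depend on $\gamma'$.
\end{proof}

\section{Application to sheared profiles: optimality of the exponent}\label{sec:sharp}

We return to $\beta=0$ and to a normalized domain. A shear parallel to the base fixes the boundary of the graph. When $\alpha=1/(n+2)$ it is a symmetry of the flow, and it perturbs $A(t)W$ by a relative amount of order $A(t)=A(t)^\gamma$. For other powers it is not a symmetry, but sheared profiles still converge at the slowest rate.

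\begin{proof}[End of the proof of Theorem~\ref{thm:MA}]
Let $G=E_\omega$ with $\omega(y)=y_1$.

\step{Step 1: Evolution of $G$.}
Since $\int v^{p+1}\partial_1v=0$, Lemma~\ref{lem:en} gives, for almost every $\tau$,
\begin{align*}
(n+2)G(v)&=-\int v^{p+1}(f^p-1)\,\partial_1v,\\
\frac d{d\tau}G(v)&=\int v^{p+1}f^p(f-1)\,\partial_1v .
\end{align*}
In particular $G(W)=0$. For all $f\ge0$,
\[
|f^p(f-1)-\alpha(f^p-1)|\le C(f^p-1)(f-1),
\]
because the left side vanishes to second order at $f=1$ and grows like $f^{p+1}$.

Assume that $v(0)\le Cd$. Then $|\nabla v|\le C$ for all $\tau\ge0$, and
\[
\Big|\frac d{d\tau}G(v)+\gamma G(v)\Big|\le CI .
\]
In this case~\eqref{eq:X} also holds with $\tau'=0$. Therefore
\begin{equation}\label{eq:G}
|e^{\gamma\tau}G(v(\tau))-G(v(0))|\le C\sum_{k\ge0}e^{\gamma k}X(k)\le CX(0).
\end{equation}

\step{Step 2: Choice of the initial datum.}
For small $\delta>0$, the convex body
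\[
\{(x+\delta re_1,r):x\in\overline\Omega,\ 0\le r\le W(x)\}
\]
is the region under the graph of some $w_0\in\K$ with $w_0\le Cd$. Its horizontal sections are translates of those for $W$, so $\int w_0^{p+1}=\int W^{p+1}$.

Put $\phi=h_W-h_0\ge0$. Where $1+\delta y_1>0$,
\[
(h_{w_0}-h_0)(y)=(1+\delta y_1)\,\phi\Big(\frac y{1+\delta y_1}\Big).
\]
We change variables and use $\int y_1\phi=G(W)=0$. This gives
\begin{align*}
E(w_0)&=\int(1-\delta y_1)^{-n-2}\phi=E(W)+O(\delta^2),\\
G(w_0)&=\int y_1(1-\delta y_1)^{-n-3}\phi=(n+3)\,\delta\int y_1^2\phi+O(\delta^2).
\end{align*}
Now $v(0)=\kappa w_0$ with $c\le\kappa\le C$. By~\eqref{eq:ray}, which holds for every $\kappa>0$, we have $X(0)\le C\delta^2$. On the other hand $G(v(0))=\kappa^{n+2}G(w_0)$ is of exact order $\delta$. For small $\delta$, \eqref{eq:G} shows that $e^{\gamma\tau}G(v(\tau))$ is bounded below by a positive number. Since
\[
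|G(v)|=|G(v)-G(W)|\le C\|v-W\|_\infty,
\]
the same holds for $e^{\gamma\tau}\|v(\tau)-W\|_\infty$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Ak} G.~Akagi. Rates of convergence to non-degenerate asymptotic profiles for fast diffusion via energy methods. \emph{Arch. Ration. Mech. Anal.} 247, 2023.
\bibitem{ALL} O.~Alvarez, J.-M.~Lasry and P.-L.~Lions. Convex viscosity solutions and state constraints. \emph{J. Math. Pures Appl.} 76, 1997.
\bibitem{AGN} B.~Andrews, P.~Guan and L.~Ni. Flow by powers of the Gauss curvature. \emph{Adv. Math.} 299, 2016.
\bibitem{BB} R.~Berman and B.~Berndtsson. Real Monge--Amp\`ere equations and K\"ahler--Ricci solitons on toric log Fano varieties. \emph{Ann. Fac. Sci. Toulouse Math.} 22, 2013.
\bibitem{BH} J.~Berryman and C.~Holland. Stability of the separable solution for fast diffusion. \emph{Arch. Ration. Mech. Anal.} 74, 1980.
\bibitem{BF} M.~Bonforte and A.~Figalli. Sharp extinction rates for fast diffusion equations on generic bounded domains. \emph{Comm. Pure Appl. Math.} 74, 2021.
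\bibitem{BCD} S.~Brendle, K.~Choi and P.~Daskalopoulos. Asymptotic behavior of flows by powers of the Gaussian curvature. \emph{Acta Math.} 219, 2017.
\bibitem{CV} N.~Champagnat and D.~Villemonais. Lyapunov criteria for uniform convergence of conditional distributions of absorbed Markov processes. arXiv:1704.01928.
\bibitem{CIL} M.~Crandall, H.~Ishii and P.-L.~Lions. User's guide to viscosity solutions of second order partial differential equations. \emph{Bull. Amer. Math. Soc.} 27, 1992.
\bibitem{Fi} A.~Figalli. \emph{The Monge--Amp\`ere Equation and Its Applications}. EMS, 2017.
\bibitem{Kr} N.~V.~Krylov. \emph{Nonlinear Elliptic and Parabolic Equations of the Second Order}. Reidel, 1987.
\bibitem{Le} N.~Q.~Le. The eigenvalue problem for the Monge--Amp\`ere operator on general bounded convex domains. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} 18, 2018.
\bibitem{LW} X.~Li and K.~Wang. Nonparametric hypersurfaces moving by powers of Gauss curvature. \emph{Michigan Math. J.} 66, 2017. arXiv:1606.01287.
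\bibitem{Lb} G.~Lieberman. \emph{Second Order Parabolic Differential Equations}. World Scientific, 1996.
\bibitem{Li} P.-L.~Lions. Two remarks on Monge--Amp\`ere equations. \emph{Ann. Mat. Pura Appl.} 142, 1985.
\bibitem{Mc} R.~McCann. A convexity principle for interacting gases. \emph{Adv. Math.} 128, 1997.
\bibitem{Ng} V.~H.~Nguyen. Dimensional variance inequalities of Brascamp--Lieb type and a local approach to dimensional Pr\'ekopa's theorem. \emph{J. Funct. Anal.} 266, 2014.
\bibitem{Ol} V.~Oliker. Evolution of nonparametric surfaces with speed depending on curvature, I. The Gauss curvature case. \emph{Indiana Univ. Math. J.} 40, 1991.
\bibitem{Sa} O.~Savin. Small perturbation solutions for elliptic equations. \emph{Comm. Partial Differential Equations} 32, 2007.
\bibitem{Tso85} K.~Tso. Deforming a hypersurface by its Gauss--Kronecker curvature. \emph{Comm. Pure Appl. Math.} 38, 1985.
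\bibitem{Tso90} K.~Tso. On a real Monge--Amp\`ere functional. \emph{Invent. Math.} 101, 1990.
\bibitem{Wa} Y.~Wang. Small perturbation solutions for parabolic equations. \emph{Indiana Univ. Math. J.} 62, 2013. arXiv:1111.5888.
\bibitem{Zh} Y.~Zhou. Uniqueness for the degenerate Monge--Amp\`ere equation on arbitrary bounded convex domains. arXiv:2608.22519.
\end{thebibliography}

\end{document}
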